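# Linearly many random monomials give a resolution of maximal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Hoşten, Krone and Silverstein proved that a random monomial ideal generated in degree $D\to\infty$, in a fixed number $n$ of variables, has a resolution of length $n$ once its expected number of generators tends to infinity. We allow $n$ to grow. For $D\gg n\log n$, we show that $C_0n$ generators suffice, where $C_0$ is an absolute constant. This is optimal up to the value of $C_0$. For fixed $n$ we also find the asymptotic value of every Betti number, and we determine the threshold and the limiting probability for being Scarf.

## 1. Introduction

Let $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is any field and $n\ge2$. Put
$$\Sigma=\{g\in\mathbb N^n:|g|=D\},\qquad N=|\Sigma|=\binom{D+n-1}{n-1}.$$
Let $G$ contain each element of $\Sigma$ independently with probability $p$, and let $M=\langle x^g:g\in G\rangle$. The expected number of generators is $\lambda=pN$. We write a.a.s. for "with probability tending to 1".

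We say that $g\le\alpha$ *strongly divides* $\alpha$ if $g_j<\alpha_j$ whenever $\alpha_j>0$. The ideal $M$ is *strongly generic* if no two generators share a positive exponent in any variable. It is *generic* if, whenever two do, a third generator strongly divides their lcm. The Scarf complex consists of the subsets of $G$ whose lcm is attained by no other subset, and $M$ is *Scarf* if this complex supports the minimal free resolution. Generic ideals are Scarf ([3], [11, Theorem 6.13]).

### Previous results

The model is a case of the graded model of [5]. For **fixed** $n$ and $D\to\infty$, De Loera, Hoşten, Krone and Silverstein [4] obtained the following.

* A.a.s. $\operatorname{pdim}S/M=0$ if $\lambda\to0$, and $\operatorname{pdim}S/M=n$ if $\lambda\to\infty$ (Theorem 1.1).
* For $n\ge3$, a.a.s. $M$ is strongly generic, hence Scarf, if $p\ll D^{-n+3/2}$. It is a.a.s. not Scarf if $p\gg D^{-n+2-1/n}$ (Theorems 1.3 and 1.4). The Scarf property was left open in between.
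* Their experiments suggested that the average Betti numbers grow linearly with the number of generators (Section 4).

To my knowledge, these are still the best results on these questions for this model. Related work treats other invariants [14] or squarefree quadratic models [6, 8], or is experimental [12]. Fill and Naiman [9] compute the expectation of an analogue of $\beta_n$ for points with independent continuous coordinates.

### New results

**Theorem A.** There is an absolute constant $C_0$ with the following property. Along any sequence of parameters $(n,D,p)$ satisfying
$$\frac{D}{n\log n}\to\infty,\qquad \lambda\to\infty,\qquad \lambda\ge C_0n,$$
we have $\operatorname{pdim}S/M=n$ a.a.s.

The Taylor resolution gives $\operatorname{pdim}S/M\le|G|$, so $\mathbb P(\operatorname{pdim}S/M=n)\le\lambda/n$. Hence **$p=n/N$ is the threshold for maximal projective dimension throughout the range $D\gg n\log n$.** The case of constant $n$ is the main theorem of [4].

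The proof gives a very large $C_0$, and I do not determine the best constant. The exponent of $n$ in the degree hypothesis cannot be lowered.

**Proposition 1.** Fix an integer $k\ge1$. If $n\to\infty$, $D=\lfloor n^{(2k-1)/(2k+1)}\rfloor$ and $\lambda=O(n)$, then a.a.s. $\operatorname{pdim}S/M<n$.

For fixed $n$, we replace the conclusion $\beta_n\neq0$ by an asymptotic formula for every Betti number. Note that $\beta_1=|G|$.

**Theorem B.** Fix $n\ge2$, and suppose that $\lambda\to\infty$ and $p\to0$. For $2\le i\le n$,
$$\frac{\beta_i(S/M)}{\lambda}\longrightarrow c_{n,i}:=\frac{n}{(n-1)\,i\,(i-1)}\,[z^n]\big((1+z)^{n-1}-1\big)^i$$
in $L^1$, and hence in probability. In particular, $\beta_n(S/M)/\lambda\to(n-1)^{n-2}$.

For $n=3,4,5$, the limits of $(\beta_1,\dots,\beta_n)/\lambda$ are $(1,3,2)$, $(1,10,18,9)$ and $(1,35,130,160,64)$.

**Theorem C.** Fix $n\ge3$. Suppose that $D\to\infty$ and $pD^{\,n-2+1/n}\to t\in[0,\infty)$. Then $\mathbb P(M\text{ is generic})$ and $\mathbb P(M\text{ is Scarf})$ both tend to $\exp(-\kappa_nt^{n/(n-1)})$, where
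$$\kappa_n=\frac{n(n-2)}2\binom{2n-4}{n-2}\,\Gamma\!\Big(\frac{n-2}{n-1}\Big)\,\big((n-1)!\big)^{-n/(n-1)}.$$

Together with [4, Theorem 1.3], this shows that $D^{-n+2-1/n}$ is the threshold for both properties.

Theorem C also corrects [4, Theorem 1.4], which gives $D^{-n+3/2}$ as the threshold for genericity as well as for strong genericity. The proof there treats strong genericity and assumes that the two notions agree for ideals generated in one degree. They do not agree: $\langle x^4z^2,y^4z^2,x^2y^3z\rangle$ is generic but not strongly generic.

## 2. Preliminaries

For $u\in\mathbb N^n$, let $\Sigma(u)=\{g\in\Sigma:g\le u\}$ and $F(u)=|\Sigma(u)|$. The *top faces* of $\Sigma(u)$ are the sets $\{g\in\Sigma(u):g_j=u_j\}$. Its *arms* are the sets
$$\mathrm{Arm}_j(u)=\{g\in\Sigma: g_j>u_j,\ g_k\le u_k\text{ for all }k\ne j\}.$$
The following is a form of the socle criterion; compare [1].

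**Lemma 2.** If $G$ misses $\Sigma(u)$ and meets every arm of $u$, then $\operatorname{pdim}S/M=n$.

*Proof.* We have $x^u\notin M$ and $x_j^Dx^u\in M$ for all $j$. So $S/M$ has depth zero, and the Auslander–Buchsbaum formula applies. ∎

Let $u^t\in\mathbb N^n$ be the nonincreasing vector with sum $t$ whose entries differ by at most one. Then $\Sigma(u^{D-1})$ is empty, and its $j$th arm has $\prod_{k\ne j}(u_k^{D-1}+1)\ge(D/n)^{n-1}$ elements. Therefore
$$\mathbb P(\operatorname{pdim}S/M<n)\le n(1-p)^{(D/n)^{n-1}}.\tag{1}$$
This proves Theorem A for bounded $n$. For growing $n$, these arms occupy an exponentially small fraction of $\Sigma$, so we will choose $u$ adaptively.

For a vector $v$ with at most $n$ entries, let $f_v(s)=\#\{0\le g\le v:|g|=s\}$. We have $f_v(s)=f_v(|v|-s)$. Log-concavity with no internal zeros is preserved by convolution, so $f_v$ has this property too. For $s\ge1$, writing $h=g-e_j$ gives
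$$s f_v(s)=\sum_{g\le v,\,|g|=s}\ \sum_jg_j\le\sum_{h\le v,\,|h|=s-1}\ \sum_j(h_j+1).$$
Hence
$$f_v(s)\le(1+n/s)f_v(s-1).\tag{2}$$

For integer intervals, write $[x,y]\preceq[x',y']$ if $x\le x'$ and $y\le y'$. The next lemma is a version of the classical monotonicity of conditioned log-concave sums [7, 10].

**Lemma 3.** Let $g$ and $g'$ be uniform on the nonempty sets $\Sigma\cap\prod I_k$ and $\Sigma\cap\prod I'_k$, where all factors are intervals. Suppose that $I_i=I_i'$, and that $I_k\preceq I_k'$ for $k\ne i$. Then $\mathbb P(g_i'\ge z)\le\mathbb P(g_i\ge z)$ for all $z$.

*Proof.* For nonzero nonnegative sequences, write $f\preceq f'$ if $f(s)f'(t)\ge f(t)f'(s)$ for all $s<t$. This is the likelihood ratio order. It is transitive, and $I\preceq I'$ implies $1_I\preceq1_{I'}$. It is preserved by convolution with a log-concave sequence $h$ without internal zeros, because
$$(f*h)(s)(f'*h)(t)-(f*h)(t)(f'*h)(s)$$
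$$=\sum_{x<y}\big[f(x)f'(y)-f(y)f'(x)\big]\big[h(s-x)h(t-y)-h(s-y)h(t-x)\big]\ge0.$$
Let $f$ and $f'$ be the convolutions of the $1_{I_k}$ and of the $1_{I'_k}$ over $k\neq i$. Changing one factor at a time gives $f\preceq f'$.

The laws of $g_i$ and $g_i'$ are proportional to $f(D-x)$ and $f'(D-x)$ on $I_i$. So for $x<y$,
$$\mathbb P(g_i=y)\,\mathbb P(g'_i=x)\ge\mathbb P(g_i=x)\,\mathbb P(g'_i=y).$$
Now sum over $x<z\le y$. ∎

Applying Lemma 3 while changing one coordinate bound at a time gives two inequalities. If $g$ is uniform on $\Sigma(u)$ and $0\le v\le u$, then
$$\mathbb P(g\le v)\le\prod_i\mathbb P(g_i\le v_i).\tag{3}$$
If $a\le c$ and $F(a\mathbf 1)>0$, then
$$\frac{F(c\mathbf 1)}{F(a\mathbf 1)}\le\Big(\frac{F(c,a,\dots,a)}{F(a\mathbf 1)}\Big)^n.\tag{4}$$

## 3. Proof of Theorem A

We start from a box containing $O(n)$ generators and shrink it until it is empty. When $\lambda$ is linear in $n$, a small proportion of the arms may then be empty too. We repair those arms by an exchange process, modelled on the pivot step of Scarf's algorithm [13].

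### 3.1. Reductions

By passing to subsequences and using (1), we may assume that $n\to\infty$ and $p<1$. All estimates below are for terms sufficiently far along the sequence. Put
$$\rho=-\log(1-p),\qquad\varepsilon=\sqrt{(n\log n)/D}.$$
Then $\varepsilon\to0$, $\varepsilon D/n\gg\log n$ and $\rho N\ge C_0n$. We take $C_0\ge1$.

We realize $G$ as the support of a Poisson process with intensity $\rho$ at each element of $\Sigma$. In this section, a *point* is a point of this process, counted with multiplicity. The *mass* of a set $A\subseteq\Sigma$ is $\rho|A|$.

### 3.2. Emptying a box

Suppose that $F(u)>0$. Let $\psi_i(x)=\mathbb P(g_i\ge x)$ for $g$ uniform on $\Sigma(u)$, and let $\pi=\max_i\psi_i(u_i)$.

Each point $h$ in $\Sigma(u)$ *reserves* the least coordinate $i$ that minimizes $\psi_i(h_i)$. Define
$$w_i=\min\big(\{u_i\}\cup\{h_i-1:h\text{ reserves }i\}\big).$$
Then no point is $\le w$, and $w$ depends only on the points in $\Sigma(u)$.

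**Lemma 4.** Suppose that $u\le(D/4)\mathbf 1$, that $\Sigma(u)$ has mass at most $n/10$, and that each top face has mass at most $18\varepsilon$.

1. A.a.s. $\sum_i\psi_i(w_i+1)\le1/2$.
2. If also $n\pi\to0$, then a.a.s. $\psi_i(w_i+1)\le6(\log n)/n$ for every $i$.

*Proof.* By (2), $\mathbb P(g_i=x-1)\le2\,\mathbb P(g_i=x)$ for $1\le x\le u_i$. Hence $\psi_i(x-1)\le3\psi_i(x)$ for these $x$.

Put $Z(h)=\min_i\psi_i(h_i)$. For $\pi\le z<1$, let $x_i$ be least with $\psi_i(x_i)\le z$. Then $1\le x_i\le u_i$ and $\psi_i(x_i)>z/3$. By (3),
$$\mathbb P(Z(g)>z)=\mathbb P(g_i<x_i\text{ for all }i)\le e^{-nz/3}.$$
So $(Z(g)-\pi)_+$ has mean at most $3/n$ and second moment at most $18/n^2$.

The sum of $(Z(h)-\pi)_+$ over the points in $\Sigma(u)$ therefore has mean at most $3/10$ and variance $O(1/n)$. Also, $\pi$ times the number of these points has mean at most $18\varepsilon$. Thus a.a.s.
$$\sum_i\psi_i(w_i+1)\le\sum_hZ(h)\le1/2.$$
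For part 2, the expected number of points with $Z(h)>6(\log n)/n$ is at most $(n/10)n^{-2}$. ∎

Say that $g\in\mathrm{Arm}_j(u)$ *survives* if $g_k\le w_k$ for all $k\ne j$. On the event in part 1 we have $w\ge0$, because $\psi_i(0)=1$. On the same event, Lemma 3 and a union bound give the following.

**(S)** For every $j$ and every interval $I\subseteq(u_j,D]$, at least half of the $g\in \mathrm{Arm}_j(u)$ with $g_j\in I$ survive.

### 3.3. Choosing the box

Put $m_t=\rho F(u^t)$ and $\phi_t=m_t-m_{t-1}$. Let $c=\lceil t/n\rceil$ be the largest entry of $u^t$, and obtain $v^t$ from $u^t$ by deleting one such entry. Then $\phi_t=\rho f_{v^t}(D-c)$. We claim that
$$\phi_{t+1}\le3\phi_t\qquad(t\ge D+n).\tag{5}$$
Write $v=v^t$ and $s=D-c$. Since $|v|-s=t-D\ge n$, symmetry and (2) give $f_v(s-1)\le2f_v(s)$. If $n\mid t$, then $\phi_{t+1}=\rho f_v(s-1)$. Otherwise, for some $j$,
$$\phi_{t+1}=\rho f_{v+e_j}(s)\le\rho f_v(s)+\rho f_v(s-1).$$
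This proves (5).

Next, $F(u^{D+n})\le\binom{2n-1}{n-1}\le4^{n-1}$. If $m_{D+n}\ge\varepsilon$, then
$$\rho(D/n)^{n-1}\ge\varepsilon\big(D/(4n)\big)^{n-1}\gg\log n,$$
and (1) finishes the proof. So assume that $m_{D+n}<\varepsilon$.

Let $t^*$ be least with $m_{t^*}>n/10$. For $g$ uniform on $\Sigma$ and integers $0\le x\le D$,
$$\mathbb P(g_1\ge x)=\prod_{k=1}^{n-1}\Big(1-\frac{x}{D+k}\Big).$$
Thus, if every entry of $u$ is at least $D/5$, then $F(u)/N\ge1-n(0.9)^{n-1}>1/2$. It follows that
$$u^t\le(D/4)\mathbf 1\qquad(t<t^*).$$
After passing to a subsequence, one of the following two cases holds throughout.

### 3.4. Case 1: $\phi_t\ge\varepsilon$ for some $t<t^*$

Take the least such $t$. Then $t>D+n$, so (5) gives $\phi_t\le3\varepsilon$ and $\phi_{t+1}\le9\varepsilon$.

A top face of $\Sigma(u^t)$ at an entry $c$ has mass $\phi_t$. A top face at an entry $c-1$ has mass $\rho f_{v^{t+1}}(D-c+1)\le2\phi_{t+1}$, by (2). So Lemma 4 applies to $u^t$.

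By (2) again, each arm of $u^t$ has mass at least
$$\rho\sum_{y=1}^{\lfloor D/n\rfloor}f_{v^t}(D-c-y)\ \ge\ \lfloor D/n\rfloor\,(1+2n/D)^{-D/n}\,\phi_t\ \gg\ \log n.$$
The points in the arms are independent of $w$. By (S) and a union bound, a.a.s. every arm contains a surviving point. Lemma 2 now applies to $w$.

### 3.5. Case 2: $\phi_t<\varepsilon$ for all $t<t^*$

Here (5) gives $\phi_{t^*}\le3\varepsilon$. Let $b=\lfloor(t^*-1)/n\rfloor$, and let $a$ be largest with $m_{an}\le n/20$. Up to $t^*$, any $n$ consecutive increments $\phi_t$ sum to $o(n)$. Therefore
$$a<b\le D/4,\qquad m_{an}\sim n/20,\qquad m_{bn}\sim n/10.$$
Split $\mathrm{Arm}_j(a\mathbf 1)$ into the set $B_j$, where $a<g_j\le b$, and the set $A_j$, where $g_j>b$.

The $B_j$ are disjoint subsets of $\Sigma(b\mathbf 1)\setminus\Sigma(a\mathbf 1)$ of equal size. Combining this with (4) gives
$$\frac{m_{an}}n\log\frac{m_{bn}}{m_{an}}\le\rho|B_j|\le\frac{m_{bn}-m_{an}}n,$$
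so $0.03\le\rho|B_j|\le0.06$. Taking $c=D$ in (4) gives
$$\rho|A_j|+\rho|B_j|\ge\frac{m_{an}}n\log\frac{\rho N}{m_{an}}\ge\frac{\log(20C_0)}{21}.$$
Put $\gamma=10^{-8}$. We now fix the absolute constant $C_0$ so large that a Poisson variable with mean $\rho|A_j|/2$ is at least 2 with probability at least $1-\gamma$.

**First exposure.** Reveal all points in $R=\Sigma(b\mathbf 1)\setminus\bigcup_jB_j$. Apply Section 3.2 with $u=a\mathbf 1$ to obtain $w$. Here $n\pi=n\phi_{an}/m_{an}\to0$, so both parts of Lemma 4 apply.

Let each point $h$ in $R\setminus\Sigma(a\mathbf 1)$ also reserve one coordinate $k$ with $h_k>a$, without changing $w$. Every point in $R$ now exceeds $w$ in the coordinate it reserves. An unreserved coordinate $j$ has $w_j=a$.

A.a.s. at most $n/5$ coordinates are reserved and both conclusions of Lemma 4 hold. Condition on such an outcome.

**Second exposure.** Reveal the numbers of surviving and nonsurviving points in each $A_j$ and $B_j$, but not their positions.

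* Call $j$ *secure* if $A_j$ has at least two surviving points. Choose two of them, independently of their positions, as the *backups* of $j$.
* Call $j$ a *lender* if it is secure and unreserved, and $B_j$ contains exactly one point, which survives. That point is the *token* of $j$.

These events are independent for different $j$. By (S), each $j$ is secure with probability at least $1-\gamma$. Each unreserved $j$ is a lender with probability at least $(1-\gamma)(0.015)e^{-0.06}>0.014$.

So a.a.s. at most $2\gamma n$ coordinates are not secure, and at least $n/100$ are lenders. Condition on such an outcome.

The backups and tokens are the *marked points*. Their positions are independent, and each is uniform on the surviving part of its set $A_j$ or $B_j$.

### 3.6. The repair process

We maintain a vector $v\le w$, initially equal to $w$. A marked point $g$ of $j$ has a *hit* in coordinate $k\ne j$ if $g_k>v_k$. At any time, the coordinates are classified as follows.

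* A secure coordinate is *intact* if its marked points have at most one hit in total. It is *fresh* if they have none.
* A coordinate that is not intact is a *borrower*.
* A borrower $i$ is *served* if the token of some intact lender has a hit in coordinate $i$. Otherwise it is *waiting*.

In one step we take the least waiting borrower $i$, called *active*. For every marked point $g$ of an intact coordinate, we reveal whether $g_i=v_i$. Then we decrease $v_i$ by one. Hits never disappear, so borrowers remain borrowers, and $v_j=w_j$ for every intact $j$.

**Lemma 5.** If $v\ge0$ and no borrower is waiting, then $\operatorname{pdim}S/M=n$.

*Proof.* For each borrower $i$, choose a lender $j(i)$ serving it. These lenders are distinct, since each has only one hit. Put $u_{j(i)}=b$, and put $u_k=v_k$ for all other $k$.

We first check that no point is $\le u$. Since $u\le b\mathbf 1$, it suffices to consider $R$ and the $B_j$.

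* A point in $R$ exceeds $u$ in its reserved coordinate, because that coordinate is not a lender.
* A point in $B_j$ exceeds $u_j\le a$, unless $j=j(i)$ for some $i$. In that case it is the token of $j$, and it exceeds $u_i=v_i$.

Next we check the arms. An intact $j$ has a backup with no hit, and this backup lies in $\mathrm{Arm}_j(u)$. For a borrower $i$, the token of $j(i)$ lies in $\mathrm{Arm}_i(u)$. Lemma 2 applies. ∎

### 3.7. The repair succeeds

Each question in the process concerns a single marked point. So, given the history, the marked points of intact coordinates are independent. Each is uniform on the intersection of $\Sigma$ with a box. For a marked point of $j$, the $j$th factor of this box is $(a,b]$ or $(b,D]$. For $k\ne j$, the $k$th factor is $[0,v_k]$ or a singleton above $v_k$.

Suppose that $i$ is active. Let $\eta$ be the conditional probability that the token of a given fresh lender receives a hit in this step. All fresh lenders $j$ have $v_j=a$, so by symmetry $\eta$ does not depend on the choice of lender.

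**Every marked point of an intact coordinate receives a hit with probability at most $\eta$.** To see this, let $g'$ be such a point, belonging to $j'$. If $g'$ already has a hit in coordinate $i$, the probability is zero. Otherwise, take the box of the token of a fresh lender $j$, and exchange coordinates $j$ and $j'$ if they differ. Each factor of the resulting box is $\preceq$ the corresponding factor for $g'$, since
$$(a,b]\preceq(b,D],\qquad[0,v_{j'}]\preceq[0,a],\qquad[0,v_k]\preceq\{x\}\ \text{ for }x>v_k.$$
Lemma 3 gives the claim.

Let $\Lambda$ be the sum of $\eta$ over the steps so far. Let $\Lambda_i$ be the sum over those steps in which $i$ was active. Let $H$ be the number of hits revealed so far, and put $\theta=10^{-4}$. We stop as soon as no borrower is waiting or one of the following holds:
$$\text{(i) }H>4\theta n,\qquad\text{(ii) }\Lambda>\theta,\qquad\text{(iii) }\Lambda_i>\frac{1200\log n}{n}\text{ for some }i.$$
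Before we stop, there are at least $n/100-4\theta n\ge n/200$ fresh lenders, so $\eta$ is defined.

**The steps are small.** Let $\nu$ be the law of $g_i$ for $g$ uniform on $B_j$, where $j\ne i$. By (S), the set of possible positions for the token of a fresh lender $j$ has size at least
$$\tfrac12|B_j|\prod_{\text{earlier steps}}(1-\eta)\ \ge\ \tfrac12(1-\Lambda)|B_j|\ \ge\ \tfrac14|B_j|.$$
This gives the upper bound in
$$\nu(v_i)\le\eta\le4\nu(v_i).\tag{6}$$
The lower bound follows from Lemma 3, on enlarging $[0,v_k]$ to $[0,a]$ for all $k\ne i,j$.

Since $b\le D/4$, inequality (2) gives $\nu(x-1)\le(1+2n/D)\nu(x)$ for $1\le x\le a$. Hence
$$\nu(v_i)\le\nu(a)+\frac{2n}D\sum_{x>v_i}\nu(x).$$
By Lemmas 3 and 4, we have $\nu(a)\le\pi$ and $\sum_{x>w_i}\nu(x)\le6(\log n)/n$. By (6) at the earlier steps, $\sum_{v_i<x\le w_i}\nu(x)\le\Lambda_i$. Therefore, uniformly over all steps,
$$n\eta\le4n\pi+O\big((n\log n)/D\big)=o(1).\tag{7}$$
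In particular, an active $i$ has $v_i\ge1$, because $v_i=0$ would force $\eta=1$. So $v$ stays nonnegative, the process stops after finitely many steps, and at the end $\Lambda\le\theta+o(1)$.

**Conditions (i) and (ii) are unlikely.** Let $X$ count the steps in which the active borrower becomes served. Let $Y$ count the coordinates that cease to be intact. The conditional expected increments in one step satisfy
$$\mathbb E\,\Delta H\le3n\eta,\qquad \mathbb E\,\Delta X\ge\frac n{200}\,\eta(1-\eta)^{3n}\ge\frac{n\eta}{300},\qquad\mathbb E\,\Delta Y\le12\theta n\eta+3n\eta^2.\tag{8}$$
The second bound comes from the event that the only new hit is on the token of a fresh lender, together with (7). The third holds because at most $4\theta n$ intact coordinates already have a hit, while a fresh coordinate needs two new hits.

Conditionally, each increment is a sum of independent indicators, so its variance is at most its mean. That mean is at most $3n\eta$. By orthogonality of martingale increments, each of $H,X,Y$ a.a.s. ends within $o(n)$ of the sum of its conditional expected increments. Thus a.a.s.
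$$H\le3\theta n+o(n),\qquad X\ge\Lambda n/300-o(n),\qquad Y\le12\theta^2n+o(n).$$
The first inequality excludes (i).

When a coordinate ceases to be intact, at most two waiting borrowers are created: the coordinate itself, and the borrower it was serving. Hence
$$X\le2\gamma n+2Y\le(2.6\cdot10^{-7}+o(1))\,n.$$
Since $\theta/300>3.3\cdot10^{-7}$, this excludes (ii).

**Condition (iii) is unlikely.** Fix $i$, and let $\chi$ be the indicator that $i$ is a served borrower. If $i$ is active, then (8) gives $\mathbb E\,e^{-\Delta\chi}\le e^{-n\eta/600}$. If $i$ is not active, then $\chi$ can decrease only if a specified lender serving $i$ receives another hit. This has probability at most $3\eta$, so $\mathbb E\,e^{-\Delta\chi}\le e^{6\eta}$. Therefore
$$\exp\big(-\chi+n\Lambda_i/600-6\Lambda\big)$$
is a supermartingale starting at 1. Since $\Lambda\le1$, Markov's inequality shows that $\Lambda_i$ ends above $1200(\log n)/n$ with probability at most $e^7n^{-2}$. A union bound over $i$ excludes (iii).

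So a.a.s. the process stops with no waiting borrower. Lemma 5 completes the proof of Theorem A. ∎

## 4. Proof of Proposition 1

For $g$ uniform on $\Sigma$ and fixed $x$, put
$$q_x=\mathbb P(g_1\ge x)=\prod_{y=0}^{x-1}\frac{D-y}{D+n-1-y}\sim(D/n)^x.$$
Then $nq_k\to\infty$ and $nq_{k+1}\to0$. Also $\mathbb P(g_1\ge k,\,g_2\ge k)=q_{2k}\le q_k^2$. By the inequalities of Chebyshev and Markov, all but $o(N)$ elements of $\Sigma$ have at least two entries equal to $k$.

Call a coordinate $j$ *low* if every generator has $g_j\le k$. A given coordinate fails to be low with probability at most $\lambda q_{k+1}=o(1)$. Call a generator *exceptional* if it has the entry $k$ in at most one low coordinate. The expected number of exceptional generators is $o(\lambda)=o(n)$.

If $\operatorname{pdim}S/M=n$, then $S/M$ has a socle monomial $x^u$. For each $i$ there is then a generator $g^i\le u+e_i$ with $g^i_i=u_i+1$. It follows that $u_j\le k-1$ for every low $j$. So $g^1,\dots,g^n$ are $n$ distinct exceptional generators. By Markov's inequality, this has probability $o(1)$. ∎

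## 5. Proof of Theorem B

From now on $n$ is fixed, and implied constants may depend on $n$. Put $d=n-1$ and $\ell=p^{-1/d}$, so that $\lambda\asymp(D/\ell)^d$. As in [4], we examine the generators dividing a given multidegree.

### 5.1. A bound for all multidegrees

Let $\alpha\in\{0,\dots,D\}^n$ with $a:=|\alpha|-D\ge1$. The *tight set* of $g\in\Sigma(\alpha)$ is $T(g)=\{j:g_j=\alpha_j\}$. It is a proper subset of $[n]$.

Call $\alpha$ a *candidate* if the tight sets of the generators in $\Sigma(\alpha)$ cover $[n]$ and no generator strongly divides $\alpha$. By [11, Theorem 1.34],
$$\beta_{i,\alpha}(S/M)=\dim\widetilde H_{i-2}\big(\{\tau\subseteq\operatorname{supp}\alpha:x^{\alpha-\tau}\in M\};\Bbbk\big)\le2^n.$$
If a generator strongly divides $\alpha$, this complex is a full simplex. By the Taylor resolution, only lcms of generators carry Betti numbers. So for $i\ge2$, only candidates contribute to $\beta_i$.

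Put
$$y_j=\min(\alpha_j,a)+1,\qquad V=a^{-1}\prod_jy_j,\qquad\Psi(x)=\min(x,x^{-1/2}).$$

**Lemma 6.** There is a constant $c=c(n)>0$ such that the following hold uniformly.

1. The number of $g\in\Sigma(\alpha)$ with $T(g)\supseteq T$ is $O(V/\prod_{j\in T}y_j)$.
2. The probability that no generator strongly divides $\alpha$ is $O(e^{-cpV})$.
3. The probability that $\alpha$ is a candidate is $O\big((p/a)\Psi(pV)\big)$.
4. For each $a$, we have $\sum_{|\alpha|=D+a}\Psi(pV)=O\big(D^d\,\Psi(pa^d)\big)$.

*Proof.* (1) The vector $z=\alpha-g$ has sum $a$ and vanishes on $T$. So some $k\notin T$ has $y_k>z_k\ge a/n$. The entries outside $T\cup\{k\}$ determine $z$, and $z_j$ has at most $y_j$ possible values.

(2) By symmetry, assume that $\alpha_1$ is the largest entry. Then $\alpha_1\ge D/n\ge a/n^2$, so $V\asymp y_2\cdots y_n$. For bounded $a$ we have $V=O(1)$, and there is nothing to prove.

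For large $a$, let $v_j=\max(\alpha_j-1,0)$ and $s=\min(D,|v|-D,v_1)$. Then $s\asymp a$. The number of strong divisors of $\alpha$ in $\Sigma$ is $f_v(D)$. By symmetry and log-concavity of $f_v$,
$$f_v(D)\ge f_v(s)\ge\prod_{j\ge2}\big(\min(v_j,\lfloor s/n\rfloor)+1\big)\ge cV.$$

(3) For a candidate, there is a partition of $[n]$ into $k\ge2$ blocks that are contained in the tight sets of distinct generators. None of these generators is a strong divisor. By parts 1 and 2, the probability is
$$O\Big(\sum_{k=2}^n\frac{(pV)^k}{aV}\,e^{-cpV}\Big)=O\Big(\frac pa\Psi(pV)\Big).$$

(4) Since $V=O(a^d)$, the sum is $O(D^dpa^d)$. For the other bound, again restrict to the case where $\alpha_1$ is largest, and sum over $\alpha_2,\dots,\alpha_n$. We have $\sum_{x=0}^D(\min(x,a)+1)^{-1/2}=O(Da^{-1/2})$. So the sum is also $O(D^d(pa^d)^{-1/2})$. ∎

### 5.2. The main term

The hypotheses of Theorem B say that $1\ll\ell\ll D$. Fix $K>1$. Call $\alpha$ *regular* if $\ell/K\le a\le K\ell$ and $\alpha_j\ge a$ for all $j$.

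By Lemma 6, the expected number of candidates with $a\notin[\ell/K,K\ell]$ is
$$O\Big(\lambda\sum_{a\notin[\ell/K,K\ell]}a^{-1}\Psi\big((a/\ell)^d\big)\Big)=O(\lambda K^{-1/2}).$$
For each $a\in[\ell/K,K\ell]$, there are $O(aD^{d-1})$ nonregular $\alpha$. Together these contribute $O_K(p\ell D^{d-1})=o(\lambda)$ expected candidates. For each such $a$, the number of regular $\alpha$ is $\binom{D-da+d}{d}\sim N$.

If $\alpha$ is regular, then $|\Sigma(\alpha)|=\binom{a+d}d$, and exactly $\binom{a-1}{d-|T|}$ elements have tight set $T$. Consequently,
$$\mathbb E\,\#\{g\in G\cap\Sigma(\alpha):T(g)=T\}=O_K(\ell^{-|T|}).\tag{9}$$

Call a regular $\alpha$ *simple of type $i$* if exactly $i$ generators divide it and their tight sets partition $[n]$ into nonempty blocks. Exactly one subset of $G$ then has lcm $\alpha$. By the Taylor resolution, $\alpha$ contributes 1 to $\beta_i$ and nothing to the other Betti numbers.

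If a regular candidate is not simple, then some set of at most $n+1$ generators dividing it has tight sets of total size at least $n+1$. Indeed, take a minimal cover of $[n]$, and add one more generator if this cover is a partition. By (9), the expected number of such candidates is
$$O_K(\ell D^d\,\ell^{-n-1})=O_K(\lambda/\ell)=o(\lambda).$$

Let $X_i$ count the simple $\alpha$ of type $i$. We have shown that
$$\mathbb E|\beta_i-X_i|\le O(\lambda K^{-1/2})+o(\lambda).\tag{10}$$
Let $\Pi$ range over the partitions of $[n]$ into $i$ blocks. A Riemann sum in the variable $s=pa^d/d!$ gives
$$\mathbb EX_i\sim N\sum_{\ell/K\le a\le K\ell}e^{-pa^d/d!}\sum_\Pi\prod_{T\in\Pi}\frac{p\,a^{d-|T|}}{(d-|T|)!}$$
$$\sim\frac{\lambda}{d\cdot d!}\Big(\sum_\Pi\prod_{T\in\Pi}\frac{d!}{(d-|T|)!}\Big)\int_{K^{-d}/d!}^{K^d/d!}s^{i-2}e^{-s}\,\mathrm ds.$$
By the exponential formula, the sum in parentheses equals $\frac{n!}{i!}[z^n]((1+z)^d-1)^i$. As $K\to\infty$, the integral tends to $(i-2)!$, so the coefficient of $\lambda$ tends to $c_{n,i}$.

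It remains to prove concentration. Partition $\mathbb Z^n$ into cubes of side $\lceil\ell\rceil$. The regular $\alpha$ lie in $O_K(\lambda)$ cubes. The contribution of one cube to $X_i$ depends only on the generators in a set of $O_K(\ell^d)$ nearby elements of $\Sigma$. Each of these sets meets $O_K(1)$ of the others.

The contribution of a cube is at most the $i$th power of the number of generators in its set. That number is binomial with mean $O_K(1)$, so the contribution has second moment $O_K(1)$. Hence $\operatorname{Var}X_i=O_K(\lambda)$. Combining this with (10) and letting $K\to\infty$ proves Theorem B. ∎

## 6. Proof of Theorem C

We keep the notation of Section 5. Now $d\ge2$, and
$$\lambda/\ell\to t^{n/d}/d!,\qquad pD^{d-1}=O(D^{-1/n}).$$
Call two generators $g\ne h$ a *bad pair* if $g_j=h_j>0$ for some $j$ and no generator strongly divides their lcm. Then $M$ is generic exactly when there is no bad pair.

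**Locating the bad pairs.** If such a pair has lcm $\alpha$, then its two tight sets cover $[n]$ and both contain $j$. By parts 1 and 2 of Lemma 6, the expected number of bad pairs with given $\alpha$ and $j$ is
$$O\Big(\frac p{a\,y_j}\Psi(pV)\Big).\tag{11}$$
Since $\Psi\le1$, the terms with $\alpha_j<a$ sum to $O(pD^{d-1}\log^2D)=o(1)$. In the other terms $y_j=a+1$. By part 4 of Lemma 6, those with a given $a$ sum to $O\big(\lambda a^{-2}\Psi((a/\ell)^d)\big)$. Summing over $a$ gives $O(\lambda/\ell)$. This proves the theorem for $t=0$.

Now assume $t>0$, so that $\lambda\asymp\ell\asymp D^{d/n}$. By the same estimate, the terms with $a\notin[\ell/K,K\ell]$ sum to $O(1/K)+o(1)$. By (11), the remaining nonregular $\alpha$ contribute $O_K(pD^{d-1})+o(1)=o(1)$.

Call a regular $\alpha$ a *tie* if exactly two generators divide it, and their tight sets cover $[n]$ and share exactly one element. Suppose that a regular $\alpha$ is the lcm of a bad pair but is not a tie. Then two or three generators dividing it have tight sets of total size at least $n+2$. By (9), the expected number of such $\alpha$ is $O_K(\ell D^d\ell^{-n-2})=o(1)$.

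So, writing $W$ for the number of ties,
$$\mathbb P(M\text{ is generic})\ge\mathbb P(W=0)-O(1/K)-o(1).\tag{12}$$

**Counting ties.** Choose the shared coordinate, and split the other $d$ coordinates into two nonempty unordered parts. This gives
$$\mathbb EW\sim\frac{nN}2\sum_{\ell/K\le a\le K\ell}p^2e^{-pa^d/d!}\sum_{k=1}^{d-1}\binom dk\frac{a^{d-2}}{(k-1)!\,(d-k-1)!}.$$
By Vandermonde's identity, the inner sum is $\binom{2d-2}{d-1}a^{d-2}/(d-2)!$. Also,
$$\int_0^\infty a^{d-2}e^{-pa^d/d!}\,\mathrm da=\frac1d\Big(\frac{d!}p\Big)^{1-1/d}\Gamma\Big(1-\frac1d\Big).$$
Hence $\mathbb EW$ converges to a limit $\mu_K$, and $\mu_K\to\kappa_nt^{n/d}$ as $K\to\infty$.

We use the Chen–Stein bound [2, Theorem 1]. Suppose that $W=\sum I_\alpha$ is a sum of indicators, and that each $I_\alpha$ is independent of the family of indicators outside a neighbourhood $\mathcal N_\alpha\ni\alpha$. Then
$$\big|\mathbb P(W=0)-e^{-\mathbb EW}\big|\le\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\mathbb EI_\alpha\,\mathbb EI_{\alpha'}+\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb E\,I_\alpha I_{\alpha'}.$$
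Let $\mathcal N_\alpha$ consist of the regular $\alpha'$ with $\Sigma(\alpha)\cap\Sigma(\alpha')\ne\emptyset$. Then $|\mathcal N_\alpha|=O_K(\ell^n)$ and $\mathbb EI_{\alpha'}=O_K(\ell^{-n-1})$. So the first sum is $O_K(1/\ell)$.

Two distinct neighbouring ties give two distinct pairs of generators, all within distance $O_K(\ell)$, with each pair agreeing in a coordinate. The pairs involve three or four generators in total. So the second sum is
$$O_K\big(\lambda\,(p\ell^{d-1})^2(1+p\ell^d)\big)=O_K(1/\ell).$$
Thus $\mathbb P(W=0)\to e^{-\mu_K}$.

**A tie prevents the Scarf property.** We extend a tie to a non-Scarf witness of the kind used in [4]. Put $L=\ell\log D$, which is $o(D)$. The expected number of ties with an entry below $L$ is $O_K(L/D)=o(1)$.

Let $\alpha$ be regular with all entries at least $L$, and let $i\in[n]$. Since $\sum_{k\ne i}\alpha_k\le D$, at least $L^d$ elements $g\in\Sigma$ satisfy $g_k<\alpha_k$ for all $k\ne i$. The probability that none of them is a generator is at most $\exp(-\log^dD)$. There are $O(D^n)$ pairs $(\alpha,i)$, so a.a.s. such a generator exists for all of them.

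Assume that both of these typical events hold. Let $\alpha$ be a tie, with generators $g,h$ and shared coordinate $j$. Then $x^{\alpha-e_j}\notin M$, while $x_i^Dx^{\alpha-e_j}\in M$ for every $i$. So there is a maximal $w\ge\alpha-e_j$ with $x^w\notin M$. Since $x^\alpha\in M$, we have $w_j=\alpha_j-1$. The monomial $x^w$ lies in the socle of $S/M$, so $\beta_{n,w+\mathbf 1}(S/M)\ne0$.

For each $i\ne j$, choose a generator $g^i\le w+e_i$ with $g_i^i=w_i+1$. Adding either $g$ or $h$ to $\{g^i:i\ne j\}$ gives a set with lcm $w+\mathbf 1$. So no Scarf face has this multidegree, and $M$ is not Scarf. Therefore
$$\mathbb P(M\text{ is generic})\le\mathbb P(M\text{ is Scarf})\le\mathbb P(W=0)+o(1).$$
Combining this with (12) and letting $K\to\infty$ proves Theorem C. ∎
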